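\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\textsf{PV}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The PV algorithm on integer inputs]{The Plantinga--Vegter algorithm takes polynomial time on almost all integer inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

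\begin{document}

\begin{abstract}
The average analysis of the Plantinga--Vegter algorithm by Cucker, Erg\"ur and Tonelli-Cueto requires coefficients with a density, and it leaves open the case of integer polynomials. We show that, in a fixed box and for every $A$, a random integer polynomial of degree $d$ is smooth and needs more than $d^{C}$ cubes with probability only $O(d^{-A})$. This holds for every bit size, including coefficients $\pm1$, and it has a smoothed version. In contrast, the \emph{expected} number of cubes can be $2^{\Omega(d^2)}$ for smooth plane curves. The upper bound follows from a structure theorem for random integer complete intersections over $\C$. Outside an event of probability $O(d^{-A})$, either the condition number is polynomial in $d$, or there is an exact singularity in a finite list of points whose coordinates are zero or roots of unity. We deduce that a hypersurface in $\PP^n$, $n\ge2$, with random sign coefficients is singular with probability $O(d^{-n-3})$. The exponent is optimal, so this is the sharp form of a conjecture of Browning and Sawin. The proof iterates a quantitative Sard theorem along a sequence of scales.
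\end{abstract}

\maketitle

\section{Introduction}

The subdivision algorithm of Plantinga and Vegter~\cite{PV} replaces an implicitly given smooth curve or surface by an isotopic piecewise linear one. Burr, Gao and Tsigaridas~\cite{BGT} studied its cost on polynomials with integer coefficients, and found it to be exponential in the worst case. Two years later, Cucker, Erg\"ur and Tonelli-Cueto~\cite{CET} proved that the expected cost is polynomial in the degree for a large class of random polynomials.

These two analyses concern different inputs. The second one needs coefficients with a bounded density, and so it does not apply to random integer polynomials. Its authors point out this gap and ask for a treatment of the discrete case, including complete intersections~\cite[\S3]{CET}. The subsequent multivariate analyses in~\cite{CET2,TT} also assume a density.

We give such a treatment, and the answer has two parts. The literal analogue of the theorem of~\cite{CET} is false: the expected cost on smooth integer plane curves can be exponential in $d^2$. But the expensive inputs are rarer than any power of $d$, whatever the bit size. To prove the second statement we determine where a random integer system can be ill-conditioned. Up to a negligible event, this happens only next to an exact singularity at one of finitely many torsion points.

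For matrices, the corresponding passage from continuous to discrete entries is due to Tao and Vu~\cite{TV} and to Rudelson and Vershynin~\cite{RV}, and our estimate has the same shape as that of~\cite{TV}. For polynomials of growing degree, the quantitative results we know are univariate. The closest is that of Do, Nguyen and Vu~\cite{DNV}, who control nearly double real roots in terms of exact double roots at $\pm1$. Peled, Sen and Zeitouni~\cite{PSZ} found the probability of a double root. Michelen and Yakir~\cite{MY} found the limit law of the root separation, and Erg\"ur, Tonelli-Cueto and Tsigaridas~\cite{ETT} analysed root isolation on random integer inputs.

In several variables, Browning and Sawin conjectured that a hypersurface with random sign coefficients is smooth with probability tending to one as the degree grows. Ono and Swaminathan~\cite{OS} recently proved this, with a quantitative bound, by finite-field methods. Smoothness alone, however, bounds the condition number only exponentially.

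The usual way to bound a condition number is to combine a small ball estimate at each point with a union bound over a net. This fails for discrete coefficients. Near a coordinate axis the value of the polynomial can range over a Cantor-like set, and its small ball probabilities are then too large to pay for the net.

We use instead Yomdin's theorem~\cite{Yomdin} that the nearly critical values of a polynomial lie in a few small discs. On a small polydisc, we split the randomness into independent pieces of rapidly decreasing size, each of them almost constant. A nearly singular point exists only if, scale after scale, the next random constant lands in one of Yomdin's discs. The number of polydiscs does not depend on the number of scales, so adding scales beats the union bound. The required pieces can be found away from torsion points, and at torsion points we use integrality. Perturbation by late coefficients also appears, in one variable, in~\cite{MY}.

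\subsection{Notation}
We write $\|\cdot\|$ for the maximum norm, $\Delta$ for the closed unit disc, and $\tn t$ for the distance from $t$ to $\Z$. Polydiscs are closed balls for $\|\cdot\|$. For a polynomial $p$, $\|p\|_1$ is the sum of the moduli of its coefficients. For a system, it is the largest of these sums.

The degree is $d\ge2$. Constants, including those in $O(\cdot)$, may depend on the parameters declared fixed, but never on $d$ or otherwise on the distribution. We have not tried to make them small.

We use two classical inequalities; see~\cite[Ch.~7]{TVbook}. The first is the Littlewood--Offord--Erd\H os inequality. If $z_1,\dots,z_N\in\C$ have modulus at least $2r$ and the signs are independent and uniform, then
\begin{equation}\label{eq:LO}
\sup_{z\in\C}\PP\big(|\pm z_1\pm\dots\pm z_N-z|\le r\big)=O(N^{-1/2}).
\end{equation}
The second is Esseen's inequality. For a complex random variable $Z$,
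\begin{equation}\label{eq:Esseen}
\sup_{z\in\C}\PP(|Z-z|\le r)=O\Big(r^2\int_{T\in\C,\ |T|\le1/r}\big|\E\, e^{2\pi i\Re(TZ)}\big|\,dT\Big).
\end{equation}

\subsection{Outline}
Section~\ref{sec:pv} recalls the algorithm and Section~\ref{sec:main} states the results. Section~\ref{sec:geom} contains the geometric tools. Section~\ref{sec:cond} gives two ways of excluding nearly singular points, one arithmetic and one probabilistic. Section~\ref{sec:compl} derives the complexity bounds from the structure theorem, which is proved in Section~\ref{sec:prob}.

\section{The \pv\ Algorithm}\label{sec:pv}

The input is a polynomial $f\in\R[X_1,\dots,X_n]$ of degree at most $d$ and a box $[-a,a]^n$, with $a\ge1$. A cube $J$ passes the test $C_f(J)$ when interval arithmetic certifies one of the following statements:
\begin{enumerate}
\item[(a)] $f$ has no zero in $J$;
\item[(b)] $\langle\nabla f(x),\nabla f(y)\rangle\ne0$ for all $x,y\in J$.
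\end{enumerate}
The subdivision routine starts with the box and splits every cube that fails the test into $2^n$ equal cubes. As in~\cite{BGT,CET}, we measure its cost by the number $N(f,a)$ of cubes in the final subdivision. The routine cannot stop if $f$ has a singular zero in the box, and such inputs are not admissible.

Upper bounds need an assumption on the interval arithmetic. Let $x_J$ be the centre of $J$ and $|J|$ its width. Put $\mu(x):=\max\{1,\|x\|\}$ and
\[
\gamma(f,x):=\frac{\max\{|f(x)|,\|\nabla f(x)\|\}}{d\,\|f\|_1\,\mu(x)^d}\le1 .
\]

\begin{defi}
The test is \emph{tight} if there is a constant $b=b(n)$ such that $C_f(J)$ holds whenever $|J|\le(\gamma(f,x_J)/d)^b$.
\end{defi}

\begin{lem}
The test based on Taylor expansion at the centre, which is the one used in~\cite{BGT}, is tight.
\end{lem}

\begin{proof}
Write $\mu=\mu(x_J)$ and $\gamma=\gamma(f,x_J)$. Let $p$ have degree at most $D\le1/|J|$. Its Taylor enclosure on $J$ is centred at $p(x_J)$ and has radius at most
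\[
\|p\|_1\big((\mu+|J|/2)^D-\mu^D\big)\le D\,|J|\,\|p\|_1\mu^D .
\]
If the maximum defining $\gamma$ is $|f(x_J)|$, then (a) is certified once $|J|<\gamma/d$. Otherwise (b) is certified once $|J|<\gamma^2/(4nd)$. This is so whether one encloses the partial derivatives separately or encloses the polynomial $\langle\nabla f(X),\nabla f(Y)\rangle$ on $J\times J$.
\end{proof}

We do not consider the enclosures of~\cite{CET} built on the Weyl norm. They are designed for coefficients scaled by multinomial factors.

\section{Main results}\label{sec:main}

\subsection{Randomness model}

Fix $L\ge1$.

\begin{defi}\label{def:model}
A \emph{discrete random system} with parameters $K\ge1$ and $\rho$ is a tuple $f=(f_1,\dots,f_m)$ of forms of degree $d$ in $X_0,\dots,X_n$, where $1\le m\le n$. Its coefficients in the monomial basis are independent integer random variables, and each coefficient $c$ satisfies the following.
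\begin{enumerate}
\item[P1] $|c|\le K$.
\item[P2] $\PP(c=k)\le\rho$ for all $k$, where $\rho\le(2K)^{-1/L}$.
\item[P3] The law of $c$ is a mixture which, with probability at least $1/L$, is uniform on a set of the form $\{k,k+w\}$. The integer $w\ge1$ is the same for all coefficients.
\end{enumerate}
A \emph{discrete random polynomial} is the dehomogenization of such a form.
\end{defi}

The coefficients need not be centred or identically distributed. The following models are covered.
\begin{enumerate}
\item[U] The coefficients are uniform integers in $[-2^\tau,2^\tau]$, for any integer $\tau\ge0$. Here $L=2$ and $K\rho\le1$.
\item[S] The coefficients are uniform signs. More generally, they may follow any fixed nonconstant law with finite support in $\Z$.
\item[B] The coefficients are those of an \emph{arbitrary} polynomial of bit size $\tau$, with their last $s\ge(\tau+1)/L$ bits replaced by random bits. Here $K\rho=2^{\tau-s}$.
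\end{enumerate}

We realize each coefficient by first drawing a component of the mixture in P3. The coefficient is \emph{free} if a two-point component was drawn. A free coefficient equals the midpoint of its two values plus $\pm w/2$. Given the components drawn, these signs are independent and uniform.

\subsection{Typical, smoothed and expected complexity}

\begin{theo}\label{thm:pv}
Fix $n,L,A,a\ge1$ and a tight test. There is a constant $C$ such that, for every discrete random polynomial $f$, the following holds with probability at least $1-Cd^{-A}$. Either $f$ has a singular zero in $\{-1,0,1\}^n$, or
\[
N(f,a)\le\big(d(1+K\rho)\big)^C .
\]
\end{theo}

In the first case the input is not admissible. That case has probability at most $\rho^{n+1}+O(d^{-1/2})$: the first term accounts for the origin, and the second follows from~\eqref{eq:LO}. So the bound also holds, with probability $1-O(d^{-A})$, conditionally on admissibility.

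In model U the number of cubes is polynomial in $d$ and independent of $\tau$. Model B gives a smoothed analysis. The proof also bounds the depth of the subdivision by $O(\log(d(1+K\rho)))$. So for rational $a$ and Taylor enclosures, the bit cost of the routine is polynomial in $d$, $K\rho$ and $\log K$.

The exceptional event cannot be removed by passing to expectations.

\begin{theo}\label{thm:lower}
Let $n=2$, let $K\ge2$ be an integer and let $a\ge(2K+1)^3$. Let the coefficients of $f$ be independent uniform integers in $[-K,K]$. For every interval arithmetic,
\[
\E\big(N(f,a)\,\big|\,f\text{ has no real singular zero}\big)\ge(2K+1)^{d^2/4-O(d)},
\]
where the implied constant is absolute.
\end{theo}

For instance, the expectation is $2^{\Omega(d^2)}$ for coefficients in $\{-2,\dots,2\}$ and $a=125$. Theorem~\ref{thm:pv} applies to this same distribution and box.

\subsection{Where singularities occur}

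Let $\cS$ be the set of $z\in\Delta^{n+1}$ having a coordinate equal to $1$. Every point of complex projective space has a representative in $\cS$. For $z\in\cS$ put
\[
\delta(f,z):=\max\Big\{\|f(z)\|,\ \min_{\lambda\in\C^m,\ \|\lambda\|=1}\|\lambda^TDf(z)\|\Big\},
\qquad
\kappa(f):=\frac{\|f\|_1}{\min_{z\in\cS}\delta(f,z)} .
\]
The point $z$ is \emph{singular} when $\delta(f,z)=0$. The condition number $\kappa$ is a projective version, for systems, of the one in~\cite{TT}. A \emph{torsion point of order at most $Q$} is a point whose coordinates are all zero or roots of unity of order at most $Q$.

\begin{theo}[Structure theorem]\label{thm:main}
Fix $n\ge m\ge1$ and $L,A\ge1$. There is $Q=Q(n,A)$, and for each $\eta\in(0,1/2]$ there is $C$, with the following property. For every discrete random system $f$, with probability at least $1-Cd^{-A}$, every $z\in\cS$ such that
\[
\delta(f,z)\le d^{-C}/\rho
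\]
lies within distance $\eta$ of a singular torsion point of order at most $Q$.
\end{theo}

\begin{cor}\label{cor:cond}
With probability $1-O(d^{-A})$, either $f$ is singular at a torsion point of order at most $Q$, or $\kappa(f)\le d^{O(1)}K\rho$. In the latter case, if $m=n$, the complex projective zeros of $f$ are simple and their pairwise distances are at least $(d(1+K\rho))^{-O(1)}$.
\end{cor}

The list of torsion points does not grow with $d$. Singularity probabilities are thus reduced to finitely many local computations. We carry these out for signs.

\begin{theo}\label{thm:signs}
Fix $n\ge2$. Let $f$ be a form of degree $d$ in $n+1$ variables with independent uniform coefficients in $\{-1,1\}$. The complex hypersurface $f=0$ is singular with probability $O(d^{-n-3})$. For large $d\equiv3\pmod4$, this probability is $\Theta(d^{-n-3})$. Moreover, $\kappa(f)\le d^{O(1)}$ with probability $1-O(d^{-n-3})$.
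\end{theo}

\section{Geometric framework}\label{sec:geom}

\subsection{From a system to one polynomial}\label{sec:lagr}

Call $y$ an \emph{$\eps$-singular} point of a polynomial $G$ if $|G(y)|\le\eps$ and $\|\nabla G(y)\|\le\eps$.

Suppose that $\delta(f,z)\le\eps$, and let $\lambda$ attain the minimum in the definition of $\delta$. After reordering the variables and the equations and rescaling $\lambda$, we have $z=(1,x)$ with $x\in\Delta^n$, and $\lambda_1=1$. There are $(n+1)m$ such normalizations, and all are treated in the same way.

Put $F_j(x):=f_j(1,x)$ and $F:=(F_1,\dots,F_m)$. Let $\nu:=n+m-1$ and define
\begin{equation}\label{eq:lagr}
\cL(y):=F_1(x)+\sum_{j=2}^m\lambda_jF_j(x),\qquad y=(x,\lambda_2,\dots,\lambda_m)\in\C^\nu .
\end{equation}
This polynomial has degree at most $d+1$. Its partial derivatives are the entries of $\lambda^TDF(x)$ together with $F_2(x),\dots,F_m(x)$. So our point gives an $m\eps$-singular point of $\cL$ in $\Delta^\nu$. Only the randomness of $F_1$ will be used.

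\subsection{Nearly critical values}

The next lemma is a form of Yomdin's quantitative Sard theorem~\cite{Yomdin}. We include the proof because we need polynomial dependence on the degree.

\begin{lem}\label{lem:sard}
There is a positive integer $E=E(\nu)$ with the following property. Let $G$ be a complex polynomial of degree at most $D$ in $\nu$ variables, with $D\ge2$. Let $Y$ be a polydisc of radius $r$, and let $\theta>0$. Then
\[
G\big(\{y\in Y:\|\nabla G(y)\|\le\theta\}\big)
\]
can be covered by $D^E$ discs of radius $r\theta$.
\end{lem}

\begin{proof}
Let $W\subset\R^{2\nu}$ be the compact set in braces, and let $g=\Re G$. Let $\Gamma$ consist of the lexicographically smallest point of each nonempty set $W\cap g^{-1}(t)$. Then $g$ maps $\Gamma$ bijectively onto $g(W)$, so $\dim\Gamma\le1$.

The sets $g(W)$ and $\Gamma$ are defined by first-order formulas whose shape depends only on $\nu$, with polynomials of degree at most $2D$. By quantifier elimination, they are described by $D^{O(1)}$ polynomials of degree $D^{O(1)}$. Therefore $g(W)$, and every hyperplane section of $\Gamma$, has $D^{O(1)}$ connected components~\cite[Chs.~7 and~14]{BPR}.

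For each real coordinate, all but finitely many of its level sets meet $\Gamma$ in a finite set, hence in $D^{O(1)}$ points. Integrating over the levels and summing over the coordinates, we see that $\Gamma$ has length at most $D^{O(1)}r$. On $\Gamma$, the Euclidean norm of $\nabla g$ is at most $\sqrt\nu\,\theta$. Thus $g(W)$ is a union of $D^{O(1)}$ intervals of total length at most $D^{O(1)}r\theta$, and it is covered by $D^{O(1)}$ intervals of length $r\theta$.

The same holds for $\Im G$. Products of two such intervals give the covering.
\end{proof}

\section{Condition number}\label{sec:cond}

\subsection{What happens at a torsion point?}

At a torsion point of bounded order, a nearly singular integer system is singular.

\begin{lem}\label{lem:integral}
Let $\omega\in\Delta^n$ be a torsion point whose coordinates generate a field of degree at most $e$. Let $H\ge1$ bound the moduli of the $F_j$ and of their first partial derivatives at all Galois conjugates of $\omega$. Suppose that, for some $\lambda$ with $\|\lambda\|=1$,
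\[
\max\{\|F(\omega)\|,\|\lambda^TDF(\omega)\|\}<(m!\,H^m)^{-e}.
\]
Then $(1,\omega)$ is singular.
\end{lem}

\begin{proof}
Let $\beta$ be one of the numbers $F_j(\omega)$, or an $m\times m$ minor of $DF(\omega)$. It is an algebraic integer, and its conjugates have modulus at most $m!\,H^m$.

We have $|\beta|<(m!\,H^m)^{1-e}$. For a minor, this is seen by replacing a row $i$ such that $|\lambda_i|=1$ with $\lambda^TDF(\omega)$. So the norm of $\beta$ has modulus less than $1$, and $\beta=0$.

Thus $F(\omega)=0$ and $DF(\omega)$ has rank less than $m$. By Euler's identity, $Df(1,\omega)$ also has rank less than $m$.
\end{proof}

\subsection{A multiscale proposition}

Away from torsion points we will use the following structure.

\begin{defi}\label{def:ladder}
Let $Y\subset\C^\nu$ be a polydisc with centre $y^0$. A \emph{ladder} of length $k$ and slope $R$ for $\cL$ on $Y$ is a decomposition
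\[
\cL=G+\Psi_1+\dots+\Psi_k
\]
into polynomials of degree at most $d+1$, with $G$ deterministic and the $\Psi_j$ independent, together with numbers $\eps_0,\dots,\eps_k$. For $1\le j\le k$ we require:
\begin{enumerate}
\item[(i)] $\eps_0\ge d^{-R}$ and $d^{-R}\le\eps_j/\eps_{j-1}\le1/2$;
\item[(ii)] $|\Psi_j|\le\eps_{j-1}$ and $\|\nabla\Psi_j\|\le\eps_{j-1}$ on $Y$, for every outcome;
\item[(iii)] $\PP(|\Psi_j(y^0)-z|\le3\eps_j)\le d^{-1/10}$ for every $z\in\C$.
\end{enumerate}
\end{defi}

Put $h:=10(E+2)$, with $E$ as in Lemma~\ref{lem:sard}.

\begin{prop}\label{prop:ladder}
Let $d$ be large in terms of $\nu$. Suppose that $Y$ has radius $r\le d^{-hR}$ and that $\cL$ has a ladder of length $k=h\ell$ and slope $R$ on $Y$. Then $\cL$ has an $\eps_k$-singular point in $Y$ with probability at most $d^{-\ell}$.
\end{prop}

It is essential that the required radius does not depend on $\ell$.

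\begin{proof}
For $0\le t\le\ell$, put $G_t:=G+\Psi_1+\dots+\Psi_{ht}$ and $\theta_t:=\eps_{ht}$. By (i) and (ii), an $\eps_k$-singular point of $\cL$ in $Y$ is $3\theta_t$-singular for $G_t$, for every $t$.

For $t\ge1$, let $\mathcal E_t$ be the event that some $y\in Y$ is both $3\theta_{t-1}$-singular for $G_{t-1}$ and $3\theta_t$-singular for $G_t$. This event depends only on $\Psi_1,\dots,\Psi_{ht}$. It is therefore enough to show that
\begin{equation}\label{eq:step}
\PP\big(\mathcal E_t\mid\Psi_1,\dots,\Psi_{h(t-1)}\big)\le1/d .
\end{equation}

Fix $G_{t-1}$ and put $\Phi:=G_t-G_{t-1}$. By (i), $r\theta_{t-1}\le\theta_t$. Let $y$ witness $\mathcal E_t$. By Lemma~\ref{lem:sard}, $G_{t-1}(y)$ lies in one of $(d+1)^E$ discs of radius $3\theta_t$, and these discs depend only on $G_{t-1}$. Moreover,
\[
|G_{t-1}(y)+\Phi(y)|\le3\theta_t,\qquad|\Phi(y)-\Phi(y^0)|\le2\nu r\theta_{t-1}\le2\nu\theta_t .
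\]
So $\Phi(y^0)$ lies in one of $O(d^E)$ fixed discs of radius $\theta_t$.

Consider one such disc, with centre $z$. If $\Phi(y^0)$ lies in it then, by (i) and (ii), for each $j$ with $h(t-1)<j\le ht$,
\[
\Big|\Psi_j(y^0)+\sum_{h(t-1)<i<j}\Psi_i(y^0)-z\Big|\le\theta_t+2\eps_j\le3\eps_j .
\]
Reveal the $\Psi_j$ in order and apply (iii) $h$ times. The probability of all these inequalities is at most $d^{-h/10}=d^{-E-2}$. Summing over the discs gives~\eqref{eq:step}.
\end{proof}

\section{Complexity analysis}\label{sec:compl}

\subsection{Condition-based complexity}

Here we assume Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
Let $f^{\mathsf h}$ be the homogenization of $f$ in degree $d$. Apply Theorem~\ref{thm:main} with $m=1$ and $\eta=\min\{1/Q,1/(2a)\}$. Assume that its conclusion holds and that $f$ has no singular zero in $\{-1,0,1\}^n$.

For $x\in[-a,a]^n$, choose the sign so that $z=\pm(1,x)/\mu(x)$ is in $\cS$. Suppose that a singular torsion point $\omega$ of order at most $Q$ is within $\eta$ of $z$. Then $\omega$ is real, because a nonreal root of unity of order at most $Q$ has imaginary part of modulus at least $2/Q$. Also $\omega_0\ne0$, because $|z_0|\ge1/a$. This contradicts our assumption. Hence $\delta(f^{\mathsf h},z)>d^{-C}/\rho$.

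By homogeneity and Euler's identity,
\[
\delta(f^{\mathsf h},z)\le a(d+na)\,\frac{\max\{|f(x)|,\|\nabla f(x)\|\}}{\mu(x)^d}.
\]
Since $\|f\|_1\le K(d+1)^n$, we obtain $\gamma(f,x)\ge\gamma_0:=(d(1+K\rho))^{-O(1)}$ on the whole box. By tightness, no cube of width at most $(\gamma_0/d)^b$ is split. Therefore $N(f,a)\le(4a(d/\gamma_0)^b)^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cond}]
The first claim follows from Theorem~\ref{thm:main} and $\|f\|_1\le K(d+1)^n$.

Let $m=n$ and let $(1,x)\in\cS$ be a zero. Euler's identity gives $\|\lambda^TDF(x)\|\ge\delta(f,(1,x))/n$ whenever $\|\lambda\|=1$. So $DF(x)^{-1}$ has norm $O(\kappa(f)/\|f\|_1)$. Within distance $1/d$ of $x$, the second derivatives of $F$ are $O(d^2\|f\|_1)$. By Taylor's formula, every other zero is at distance $\Omega(\min\{1/d,1/(d^2\kappa(f))\})$ from $x$.
\end{proof}

\subsection{An expensive plane curve}

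The idea, as in the worst-case examples of~\cite{BGT}, is to force the algorithm to separate two very close branches.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $d\ge6$. Let $k=\lfloor d/2\rfloor-1$ and
\[
f=(x^ky-1)^2-y^{2k}=P_+P_-,\qquad P_\pm=x^ky-1\mp y^k .
\]
This polynomial has degree at most $d$ and coefficients in $\{-2,\dots,2\}$. We have $y\ne0$ on both curves $P_\pm=0$, so they are disjoint. Also,
\[
\nabla P_\pm=(kx^{k-1}y,\ x^k\mp ky^{k-1})
\]
does not vanish when $y\neq0$. So $f$ has no singular zero.

Let $y_0=2a^{-k}$. For $y\in[y_0,2y_0]$, put
\[
x_\pm(y):=y^{-1/k}(1\pm y^k)^{1/k},\qquad p_\pm(y):=(x_\pm(y),y).
\]
These points lie in the box, and $P_\pm(p_\pm(y))=0$. The function $x_+$ is decreasing, and
\[
0<x_+(y)-x_-(y)\le2ay^k\le g:=2\cdot4^ka^{1-k^2},
\]
while
\[
x_+(y_0)-x_+(2y_0)\ge y_0^{-1/k}\big(1-(3/4)^{1/k}\big)\ge\frac a{8k}.
\]

At $p_\pm(y)$ we have $\nabla f=\pm2y^k\nabla P_\pm$, and both entries of $\nabla P_\pm$ are positive. So the two gradients of $f$ have negative inner product. By continuity, a square containing both $p_+(y)$ and $p_-(y)$ satisfies neither (a) nor (b).

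A square meets the monotone arc $p_+$ in a subarc. Suppose that this subarc has horizontal extent at least $g$, and let $p_+(y)$ be its rightmost point. Then the square also contains $p_-(y)$, so it is not a final square. Hence
\[
N(f,a)\ge\frac a{8kg}=\frac{a^{k^2}}{16k\,4^k}\ge(2K+1)^{3d^2/4-O(d)} .
\]
The polynomial $f$ is drawn with probability $(2K+1)^{-(d+1)(d+2)/2}$. Multiplying the two quantities proves the theorem.
\end{proof}

\section{Probabilistic analyses}\label{sec:prob}

\subsection{Construction of ladders}

Fix constants $B,B_0,L_1\ge1$. In this subsection we assume that $2K\le d^{B_0}$, and $r_0$ is a number with $r_0\ge(2K)^{-L_1}$.

Call $u\in\Delta$ \emph{peripheral} if $|u|\ge1-d^{-1/2}$. Call $x\in\Delta^n$ \emph{regular} if one of the following holds.
\begin{enumerate}
\item[I.] Some peripheral coordinate is at distance more than $d^{-B}$ from every root of unity of order at most $d^{1/8}$.
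\item[II.] Some coordinate is peripheral, and some nonperipheral coordinate has modulus more than $d^{-B}$.
\item[III.] No coordinate is peripheral, and some coordinate has modulus more than $r_0$.
\end{enumerate}
A point that is not regular either satisfies $\|x\|\le r_0$, or lies within $d^{-B}$ of a torsion point of order at most $d^{1/8}$.

\begin{prop}\label{prop:exist}
There is $R=R(B,B_0,L,L_1)$ such that the following holds for every $k$, once $d$ is large enough. Let $Y$ be a polydisc of radius at most $d^{-R}$ centred at $y^0=(x^0,\lambda^0)\in\Delta^\nu$, with $x^0$ regular. One can condition on part of the randomness so that, outside an event of probability $\exp(-d^{1/5})$, the polynomial $\cL$ has a ladder of length $k$ and slope $R$ on $Y$.
\end{prop}

\begin{proof}
Implied constants may depend on $k$, but the exponents that determine $R$ will not. In each case we select some coefficients of $F_1$, and condition on all the other coefficients of the system. Everything that has been fixed goes into $G$.

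\smallskip
\emph{Case I.} Let $u=x_1^0$ be the coordinate in question. By Dirichlet's theorem, there is a positive integer $q\le d^{1/8}$ such that
\[
\sigma:=|1-u^q|\le2\pi d^{-1/8}+qd^{-1/2}\le7d^{-1/8}.
\]
The number $u$ is within $2\sigma$ of a $q$-th root of unity, so $\sigma\ge d^{-B}/2$. We use the Prouhet--Thue--Morse polynomials
\[
\Pi_p(t):=\prod_{i=0}^{p-1}(1-t^{2^i})=\sum_{e=0}^{2^p-1}s_et^e,\qquad s_e\in\{-1,1\}.
\]
For $p\le10k$ we have $|\Pi_p(u^q)|=\Theta(\sigma^p)$. If $R\ge B+1$, then $|1-x_1^q|\le2\sigma$ on $Y$. Hence, on $Y$,
\[
|\Pi_p(x_1^q)|=O(\sigma^p),\qquad|\Pi_p'(x_1^q)|=O(\sigma^{p-1}).
\]

A \emph{block of level $j$} is a set of monomials $\{x_1^{b+qe}:0\le e<2^{10j}\}$. For each $j\le k$, choose $\lfloor d^{1/4}\rfloor$ blocks of level $j$, in such a way that all blocks are disjoint and all exponents are at most $d^{1/2}$. There is room for this, since $kd^{1/4}q\,2^{10k}\le d^{1/2}$ for large $d$.

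Call a block \emph{active} if all its coefficients are free and their signs form the sequence $(s_e)$ or $(-s_e)$. Blocks are active independently, each with probability bounded below in terms of $k$ and $L$. By Chernoff's bound, outside an event of probability $\exp(-d^{1/5})$, every level has $\Omega(d^{1/4})$ active blocks.

Condition on everything except the choice between $(s_e)$ and $(-s_e)$ in each active block. What remains random is $\Psi_1+\dots+\Psi_k$, where
\[
\Psi_j=\frac w2\sum_{\text{active blocks of level }j}\pm\,x_1^b\,\Pi_{10j}(x_1^q)
\]
and the signs are independent and uniform. Put $\eps_j:=w\sigma^{10j+1}$.

On $Y$, both $\Psi_j$ and its gradient are $O(wd^{3/4}\sigma^{10j-1})$. This is at most $\eps_{j-1}$, because $\sigma^8=O(1/d)$. So (ii) holds. Since $|u|^b\ge1/4$, each summand has modulus $\Omega(w\sigma^{10j})\ge6\eps_j$ at $y^0$. By~\eqref{eq:LO}, the probability in (iii) is $O(d^{-1/8})$. Finally, (i) holds if $R\ge10B+1$.

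\smallskip
\emph{Case II.} Let $x_2^0$ be peripheral, and let $u=x_1^0$ satisfy $d^{-B}<|u|<1-d^{-1/2}$. Let $p$ be minimal with $\sigma:=|u|^p\le d^{-B-3}$. Then $\sigma\ge d^{-2B-3}$ and $p=O(d^{1/2}\log d)$. So the monomials $x_1^{pj}x_2^b$, with $1\le j\le k$ and $0\le b\le d^{1/2}$, have degree at most $d$.

Outside an event of probability $\exp(-d^{1/5})$, for each $j$ there are $\Omega(d^{1/2})$ of these monomials with a free coefficient. Condition on everything except the signs of these coefficients, and put
\[
\Psi_j:=\frac w2\,x_1^{pj}\sum_{b\text{ free}}\pm\,x_2^b,\qquad\eps_j:=w\sigma^j/d .
\]
If $R\ge2B+3$, then (i) holds. On $Y$, both $\Psi_j$ and its gradient are $O(wd^{B+3/2}\sigma^j)$, whereas $\eps_{j-1}\ge wd^{B+2}\sigma^j$. This gives (ii). Each summand has modulus at least $w\sigma^j/8\ge6\eps_j$ at $y^0$, so~\eqref{eq:LO} gives (iii).

\smallskip
\emph{Case III.} Let $u=x_1^0$ satisfy $r_0<|u|<1-d^{-1/2}$. Let $p$ be minimal with $|u|^p\le1/(8K)$, so that $|u|^p\ge(2K)^{-L_1-3}$. Let $s$ be minimal with $(2K)^s\ge d^L$, so that $\rho^s\le1/d$ by P2. Then $ps=O(d^{1/2}\log^2d)$, and $\sigma:=|u|^{ps}$ satisfies
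\[
d^{-(L+B_0)(L_1+3)}\le\sigma\le1/d .
\]
Let $g:=\lceil B_0(L_1+1)\rceil+4$, and write $c_e$ for the coefficient of $x_1^e$ in $F_1$. Put
\[
\Psi_j:=\sum_{i=0}^{s-1}c_{p(gsj+i)}\,x_1^{p(gsj+i)},\qquad\eps_j:=\sigma^{gj+2}.
\]
The exponents are distinct, and they are at most $d$ for large $d$.

Property (i) holds if $R\ge g(L+B_0)(L_1+3)$. The radius of $Y$ is then at most $r_0/d$. So, on $Y$, both $\Psi_j$ and its gradient are $O(Kd\sigma^{gj}/r_0)=O(d^{g-3}\sigma^{gj})$. Since $\eps_{j-1}\ge d^{g-2}\sigma^{gj}$, this gives (ii).

Now compare two different choices of the $s$ coefficients of $\Psi_j$. Suppose that they first differ at the exponent $e$. That term changes $\Psi_j(y^0)$ by at least $|u|^e$, and all later terms together change it by at most
\[
2K|u|^e\sum_{i\ge1}(8K)^{-i}\le|u|^e/3 .
\]
So the two values differ by at least $\frac23\sigma^{gj+1}>6\eps_j$. A disc of radius $3\eps_j$ therefore corresponds to at most one choice, which has probability at most $\rho^s\le1/d$. This is (iii).
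\end{proof}

\subsection{Roots of unity of large order}

The next estimate uses repeated differencing in the characteristic function, a device also used by Cook and Nguyen~\cite{CN}.

\begin{lem}\label{lem:roots}
Let $B_1\ge1$ and $Q:=\lceil2\pi\cdot2^{9B_1}\rceil$. Let $c_0,\dots,c_d$ be independent and satisfy P3. If $\zeta$ is a root of unity of order $q$, with $Q<q\le d^{1/8}$, then
\[
\sup_{z\in\C}\PP\Big(\Big|\sum_{e=0}^dc_e\zeta^e-z\Big|\le d^{-B_1}\Big)=O(d^{-2B_1}).
\]
\end{lem}

\begin{proof}
We may assume that $d$ is large. Since $w\ge1$, it suffices to prove the bound for $Z:=w^{-1}\sum_ec_e\zeta^e$. For $T\in\C$ put $t_e:=\Re(T\zeta^e)$. By P3 and the inequality $|\cos\pi t|\le1-\tn t^2$,
\[
\big|\E\,e^{2\pi i\Re(TZ)}\big|\le\exp\Big(-\frac1L\sum_{e=0}^d\tn{t_e}^2\Big).
\]

Let $1\le|T|\le d^{B_1}$. Choose $v$ with $\zeta^v=e^{2\pi i/q}$, so that $4/q\le|1-\zeta^v|\le2\pi/q$. Let $k$ be minimal such that $T':=T(1-\zeta^v)^k$ has modulus at most $1/2$. Then $|T'|\ge2/q$. By the choice of $Q$, we have $k\le\frac18\log_2d$.

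Expanding $(1-\zeta^v)^k$ gives
\[
|\Re(T'\zeta^e)|=\tn{\Re(T'\zeta^e)}\le\sum_{j=0}^k\binom kj\tn{t_{e+jv}} .
\]
Take $\ell^2$ norms over $e$ modulo $q$. We obtain
\[
\frac2q\le\frac q2|T'|^2\le4^k\sum_{e\bmod q}\tn{t_e}^2 .
\]
Hence $\sum_{e=0}^d\tn{t_e}^2\ge4^{-k}d/q^2\ge d^{1/2}$. With $r=d^{-B_1}$, the integral in~\eqref{eq:Esseen} is at most $\pi+\pi d^{2B_1}e^{-\sqrt d/L}=O(1)$.
\end{proof}

\subsection{Proof of the structure theorem}

We may assume that $d$ is large, by increasing $C$. We work with one of the normalizations of \S\ref{sec:lagr}. Let $Q$ be given by Lemma~\ref{lem:roots} with $B_1=A+n$.

\smallskip
\emph{Step 1: small atoms.} Suppose that $\rho\le d^{-A-E}$. Let $c$ be the constant term of $F_1$, and condition on all other coefficients. Put $\eps:=md^{-C}/\rho$, and apply Lemma~\ref{lem:sard} to $\cL-c$ on $\Delta^\nu$. If $\cL$ has an $\eps$-singular point there, then the integer $c$ lies in one of $(d+1)^E$ fixed discs of radius $2\eps$. This has probability at most $(d+1)^E(4\eps+1)\rho$, which is $O(d^{-A})$ when $C\ge A+E$. The theorem follows in this case.

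\smallskip
\emph{Step 2: choice of constants.} From now on $\rho>d^{-A-E}$. It is then enough to prove the theorem with the threshold $d^{-C}$ in place of $d^{-C}/\rho$.

By P2, $2K\le d^{L(A+E)}$. So there is a constant $B_0$ such that $d^{B_0}$ bounds $2K$, and also bounds the $F_j$ and their partial derivatives of order at most two on $\Delta^n$. Put
\[
B:=(mB_0+1)\,Q!+B_0+A+n+1,\qquad r_0:=\min\{\eta,\ \beta K^{-m-1}\},
\]
where $\beta=\beta(n)>0$ is a small constant. Then $r_0\ge(2K)^{-L_1}$ for a constant $L_1$. Let $R$ be given by Proposition~\ref{prop:exist}, and put
\[
r:=d^{-hR},\qquad\ell:=\lceil A+2\nu hR\rceil,\qquad k:=h\ell .
\]

\smallskip
\emph{Step 3: two events of small probability.} Cover the set of $y\in\Delta^\nu$ with regular $x$ by $O(r^{-2\nu})$ polydiscs of radius $r$ centred in that set. Apply Propositions~\ref{prop:exist} and~\ref{prop:ladder} to each of them, and note that $\eps_k\ge d^{-R(k+1)}$. Outside an event of probability
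\[
O\big(r^{-2\nu}(d^{-\ell}+e^{-d^{1/5}})\big)=O(d^{-A}),
\]
we obtain:
\begin{enumerate}
\item[(E1)] $\cL$ has no $d^{-R(k+1)}$-singular point $y\in\Delta^\nu$ with regular $x$.
\end{enumerate}

There are $O(d^{n/4})$ torsion points $\omega\in\Delta^n$ of order at most $d^{1/8}$. Suppose that some coordinate $\omega_i$ has order greater than $Q$. Condition on all coefficients of $F_1$ except those of $1,x_i,\dots,x_i^d$, and apply Lemma~\ref{lem:roots}. Outside an event of probability $O(d^{-A})$, we obtain:
\begin{enumerate}
\item[(E2)] $|F_1(\omega)|>d^{-A-n}$ at every such point $\omega$.
\end{enumerate}

\smallskip
\emph{Step 4: the remaining points.} Assume (E1) and (E2), and take $C\ge\max\{B,R(k+1)+1\}$. Let $\delta(f,(1,x))\le d^{-C}$, with multiplier $\lambda$ as in \S\ref{sec:lagr}. By (E1), $x$ is not regular. There are two possibilities.

Suppose first that $\|x\|\le r_0$. On the polydisc of radius $1/2$ about the origin, the first and second derivatives of $F$ are $O(K)$, with a constant depending only on $n$. Hence
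\[
\max\{\|F(0)\|,\|\lambda^TDF(0)\|\}\le d^{-C}+O(Kr_0)<(m!\,K^m)^{-1},
\]
provided that $\beta$ is small enough. Lemma~\ref{lem:integral}, with $e=1$ and $H=K$, shows that $(1,0,\dots,0)$ is singular. This point is within $\eta$ of $(1,x)$.

Otherwise, $x$ is within $d^{-B}\le\eta$ of a torsion point $\omega$ of order at most $d^{1/8}$. By the choice of $B$,
\[
\max\{\|F(\omega)\|,\|\lambda^TDF(\omega)\|\}\le2mn\,d^{B_0-B}<\min\big\{d^{-A-n},\ (m!\,d^{mB_0})^{-Q!}\big\}.
\]
By (E2), $\omega$ has order at most $Q$. Its coordinates generate a field of degree at most $Q!$, and its Galois conjugates lie in $\Delta^n$. Lemma~\ref{lem:integral}, with $e=Q!$ and $H=d^{B_0}$, shows that $(1,\omega)$ is singular. This proves Theorem~\ref{thm:main}.\qed

\subsection{Sign coefficients}

We first record an elementary estimate.

\begin{lem}\label{lem:local}
For $D\ge2$ and $t\in[-\frac12,\frac12]^3$,
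\[
\sum_{0\le i,j\le D}\tn{t_0+it_1+jt_2}^2=\Omega\Big(D^2\big(t_0^2+\min\{1,D|t_1|\}^2+\min\{1,D|t_2|\}^2\big)\Big).
\]
Consequently, the random vector $\sum_{0\le i,j\le D}\pm(1,i,j)$ takes each value with probability $O(D^{-5})$.
\end{lem}

\begin{proof}
Write $\theta(i,j)=t_0+it_1+jt_2$. We have $t_0=2\theta(i,j)-\theta(2i,2j)$. Taking $\tn\cdot^2$ and summing over $i,j\le D/2$ gives the first term.

Next, $et_1=\theta(i+e,j)-\theta(i,j)$. Take $\tn\cdot^2$, sum over $i,e\le D/2$ and $j\le D$, and use
\[
\sum_{1\le e\le D/2}\tn{et_1}^2=\Omega\big(D\min\{1,D|t_1|\}^2\big).
\]
This gives the second term, and the third is symmetric.

By Fourier inversion, each value has probability at most
\[
\int_{[-\frac12,\frac12]^3}\prod_{i,j}|\cos\pi\theta(i,j)|\,dt .
\]
Since $|\cos\pi\theta|\le e^{-\tn\theta^2}$, this is $O(D^{-1}\cdot D^{-2}\cdot D^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
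Apply Corollary~\ref{cor:cond} with $A=n+3$. For both upper bounds, it remains to show that a fixed torsion point $\omega$ is singular with probability $O(d^{-n-3})$. We may assume that $\omega_0=1$ and that the nonzero coordinates come first.

If $\omega=(1,0,\dots,0)$, then $f(\omega)=\pm1$. Let $\omega=(1,\zeta,0,\dots,0)$ with $\zeta\ne0$. Since $n\ge2$, we have
\[
f(\omega)-\partial_2f(\omega)=\sum_{e=0}^d\pm\zeta^e-\sum_{e=0}^{d-1}\pm\zeta^e\equiv\zeta^d\pmod{2\Z[\zeta]}.
\]
This is nonzero, because $\zeta$ is a unit. So these points are never singular.

Now let $\omega_1^q=\omega_2^q=1$, and put $D:=\lfloor(d-1)/(2q)\rfloor$ and $F(x):=f(1,x)$. Regard $\omega$ as a point of the affine chart. Consider the monomials $x_1^{qi}x_2^{qj}$ with $0\le i,j\le D$, and their products with each one of $x_3,\dots,x_n$. Condition on all other coefficients.

For $l\ge3$, the derivative $\partial_lF(\omega)$ is a constant plus the sum of the $(D+1)^2$ signs attached to the products with $x_l$. These $n-2$ derivatives are independent, and each vanishes with probability $O(1/d)$. Given those signs, the vector
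\[
\big(F,\ q^{-1}x_1\partial_1F,\ q^{-1}x_2\partial_2F\big)(\omega)
\]
is a constant plus $\sum\pm(1,i,j)$. By Lemma~\ref{lem:local}, it vanishes with probability $O(d^{-5})$. The product of the bounds is $O(d^{-n-3})$.

For the lower bound, let $d\equiv3\pmod4$ and $\omega=(1,1,1,0,\dots,0)$. This point is singular exactly when the following independent sums all vanish: $n-2$ sums of $\binom{d+1}2$ signs each, and the vector $\sum_{i+j\le d}\pm(1,i,j)$. The number $\binom{d+1}2$ is even, so each scalar sum vanishes with probability $\Theta(1/d)$. All the entries of
\[
\sum_{i+j\le d}(1,i,j)=\Big(\tbinom{d+2}2,\tbinom{d+2}3,\tbinom{d+2}3\Big)
\]
are even as well. So, by Fourier inversion, the vector vanishes with probability
\[
\int_{[-\frac12,\frac12]^3}\ \prod_{i+j\le d}\cos\pi(t_0+it_1+jt_2)\,dt .
\]
Put $M(t):=\max\{|t_0|,d|t_1|,d|t_2|\}$. Where $M(t)\le1/10$, every factor is positive. Where $M(t)>1/10$, the integrand has modulus $e^{-\Omega(d^2)}$, by Lemma~\ref{lem:local} with $D=\lfloor d/2\rfloor$. Where $M(t)\le1/d$, the integrand is bounded below by a positive constant, and this region has volume $8d^{-5}$. So the integral is $\Omega(d^{-5})$, and $\omega$ is singular with probability $\Omega(d^{-n-3})$.
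\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BGT} M.~Burr, S.~Gao and E.~Tsigaridas. The complexity of an adaptive subdivision method for approximating real curves. \emph{Proc. ISSAC 2017}, 61--68. Extended version: arXiv:1801.05864.

\bibitem{CN} N.~Cook and H.~Nguyen. Universality of the minimum modulus for random trigonometric polynomials. \emph{Discrete Analysis}, 2021.

\bibitem{CET} F.~Cucker, A.~A.~Erg\"ur and J.~Tonelli-Cueto. Plantinga--Vegter algorithm takes average polynomial time. \emph{Proc. ISSAC 2019}.

\bibitem{CET2} F.~Cucker, A.~A.~Erg\"ur and J.~Tonelli-Cueto. On the complexity of the Plantinga--Vegter algorithm. \emph{Discrete Comput. Geom.} 68 (2022).

\bibitem{DNV} Y.~Do, H.~Nguyen and V.~Vu. Real roots of random polynomials: expectation and repulsion. \emph{Proc. London Math. Soc.} 111 (2015).

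\bibitem{ETT} A.~A.~Erg\"ur, J.~Tonelli-Cueto and E.~Tsigaridas. Beyond worst-case analysis for root isolation algorithms. \emph{Proc. ISSAC 2022}.

\bibitem{MY} M.~Michelen and O.~Yakir. Limit law for root separation in random polynomials. Preprint, 2025.

\bibitem{OS} K.~Ono and A.~Swaminathan. On a conjecture of Browning and Sawin on random hypersurfaces with sign coefficients. arXiv:2609.18879, 2026.

\bibitem{PSZ} R.~Peled, A.~Sen and O.~Zeitouni. Double roots of random Littlewood polynomials. \emph{Israel J. Math.} 213 (2016).

\bibitem{PV} S.~Plantinga and G.~Vegter. Isotopic approximation of implicit curves and surfaces. \emph{Proc. Symposium on Geometry Processing}, 2004, 245--254.

\bibitem{RV} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{TVbook} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

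\bibitem{TV} T.~Tao and V.~Vu. The condition number of a randomly perturbed matrix. \emph{Proc. STOC 2007}.

\bibitem{TT} J.~Tonelli-Cueto and E.~Tsigaridas. Condition numbers for the cube. I: Univariate polynomials and hypersurfaces. \emph{J. Symbolic Comput.} 115 (2023).

\bibitem{Yomdin} Y.~Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264 (1983), 495--515.

\end{thebibliography}

\end{document}
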